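\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

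\title[Algebraicity of simultaneous homeomorphisms]{Algebraicity of simultaneous homeomorphisms between algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernard, Fichou, Monnier and Quarez showed that a morphism of varieties over an algebraically closed field $k$ of characteristic zero is subintegral exactly when it is a homeomorphism for the topology given by a real closed subfield of index two. We remove the assumption on the characteristic and, by using several topologies at once, the assumption that the map is a morphism. An arbitrary bijection between closed points comes from an isomorphism of the seminormalizations (of the perfections in positive characteristic) if and only if it is a homeomorphism for all field topologies with a root continuity property. The topologies given by real closed subfields, or by absolute values, suffice if and only if $k$ has infinite transcendence degree. Over $\CC$, and whenever $|k|^{\aleph_0}=|k|$, two fixed topologies suffice for all varieties.
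\end{abstract}

\maketitle

Let $X$ and $Y$ be algebraic varieties over an algebraically closed field $k$, and let $h:Y(k)\to X(k)$ be a bijection between their closed points. We look for topological conditions which force $h$ to be algebraic. The normalization of a cusp and the Frobenius map indicate what algebraic should mean here. We call $h$ \emph{biregulous} if it is induced by a $k$-isomorphism between the seminormalizations of $Y$ and $X$ when $\car(k)=0$, and between their perfections when $\car(k)>0$.

The starting point is the case where $h$ is the map $\pi_k$ induced by a morphism $\pi:Y\to X$. In characteristic zero, each real closed subfield $R$ with $k=R[\sqrt{-1}]$ defines a topology on $X(k)$, the $R$-topology. Extending the work of Bernard \cite{Be} on finite morphisms over $\CC$, Bernard, Fichou, Monnier and Quarez \cite{BFMQ} proved that $\pi_k$ is a homeomorphism for the $R$-topology if and only if $\pi$ is subintegral, which amounts to $\pi_k$ being biregulous. For the topology of an absolute value, the analogous statement follows from the open mapping theorem of Moret-Bailly \cite{MB}.

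Maps which are not assumed to be morphisms have been studied for the Zariski topology. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} proved, among other results, that homeomorphisms between normal projective varieties of dimension at least two over uncountable fields of characteristic zero come from isomorphisms of schemes. Castle and O'Gorman \cite{CO} treated quasi-projective varieties of dimension at least two over uncountable algebraically closed fields, up to normalization and purely inseparable maps. Such statements have to exclude curves and to allow a twist by a field isomorphism. A single $R$-topology is much less rigid, since it admits all semialgebraic homeomorphisms.

The theorem of \cite{BFMQ} shows that a morphism which is a homeomorphism for one $R$ is a homeomorphism for every $R$. Our aim is to prove a converse: being a homeomorphism for several topologies at once is already an algebraic condition. To cover every characteristic, we call a field topology on $k$ \emph{strong} if the roots of a monic polynomial of fixed degree tend to $0$ when its other coefficients do. The $R$-topologies and the topologies of absolute values are strong. Every algebraically closed field has a strong topology, including $\overline{\FF}_p$.

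\begin{thmx}\label{thmA}
Let $X$ and $Y$ be algebraic varieties over an algebraically closed field $k$, and let $h:Y(k)\to X(k)$ be any bijection. The following are equivalent:
\begin{enumerate}
\item[(i)] $h$ is a homeomorphism for every strong topology.
\item[(ii)] $h$ has a constructible graph and is a homeomorphism for some strong topology.
\item[(iii)] $h$ is biregulous.
\end{enumerate}
In particular, a morphism induces a homeomorphism for a given strong topology if and only if it is weakly subintegral.
\end{thmx}

The last assertion contains the main theorem of \cite{BFMQ}, and is proved in section \ref{sect-strong}. The passage from (i) to (iii) is made in section \ref{sect-all}, where we show that the Zariski topology is the intersection of the strong topologies. Over countable fields, Johnson \cite[Thm. 1.8]{J} obtained such a description with gt-henselian topologies in place of strong ones. We follow his construction, and add a symmetry argument to remove the countability hypothesis. This also gives a statement for the rational points over an arbitrary ground field (Theorem \ref{thm-subset}).

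The topologies of section \ref{sect-all} are made for the purpose. In section \ref{sect-R} we determine exactly when the familiar ones are enough. In the next two statements, $\mathcal T$ is either the family of topologies of all non-trivial absolute values of $k$ or, when $\car(k)=0$, the family of all $R$-topologies.

\begin{thmx}\label{thmB}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item[(i)] If $k$ has infinite transcendence degree over its prime field, then a bijection $Y(k)\to X(k)$ is biregulous if and only if it is a homeomorphism for every topology in $\mathcal T$.
\item[(ii)] Otherwise, there are smooth surfaces $X$ and $Y$ such that some bijection $Y(k)\to X(k)$ is a homeomorphism for every topology in $\mathcal T$, while no bijection $Y(k)\to X(k)$ is biregulous.
\end{enumerate}
\end{thmx}

One then wants to know how many topologies are needed. One $R$-topology is never enough, and neither is one non-Archimedean absolute value. We prove in section \ref{sect-two} that two are enough for a class of fields which contains all those of cardinality $2^\lambda$ with $\lambda$ infinite.

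\begin{thmx}\label{thmC}
Let $k$ be an algebraically closed field with $|k|^{\aleph_0}=|k|$. There are two topologies in $\mathcal T$ such that, for all algebraic varieties $X$ and $Y$ over $k$, a bijection $Y(k)\to X(k)$ is biregulous if and only if it is a homeomorphism for both. For $k=\CC$, one can take the Euclidean topology and its transform by a suitable field automorphism.
\end{thmx}

For instance, a bijection between seminormal complex varieties is an isomorphism as soon as it is a homeomorphism for these two topologies. Each characterization above is deduced from one for continuous maps which need not be bijective. We do not know whether two topologies suffice for the remaining uncountable cardinalities.

\vskip 5mm

Throughout, $k$ is algebraically closed of arbitrary characteristic. Varieties over $k$ are reduced, separated and of finite type, and may be reducible.

\section{Strong topologies and regulous maps}\label{sect-strong}

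We first describe the maps which we regard as algebraic. We then introduce the strong topologies and treat the maps with constructible graph.

\vskip 3mm

{\bf Notation and terminology.}
A subvariety is identified with its set of closed points. We write $\overline X$ for a complete variety containing $X$ as an open subset, which exists by Nagata's theorem. ``Almost all'' means all but finitely many.

Each variety comes with a presentation by finitely many polynomials, which describe affine charts and their gluings. It is defined over a subfield $F$ if their coefficients lie in $F$. Applying $\sigma\in\Aut(k)$ to the coefficients gives a variety $X^\sigma$ and a bijection $\sigma:X(k)\to X^\sigma(k)$.

Let $Z$ be defined over an algebraically closed subfield $F$. The \emph{locus} of $z\in Z(k)$ over $F$ is the smallest closed subvariety defined over $F$ which contains $z$. It is irreducible of dimension $\trdeg(F(z)/F)$, and we say that $z$ is generic in it over $F$. A sequence $(z_n)$ is \emph{independent} over $F$ if the fields $F(z_n)$ are algebraically independent over $F$. We use three standard facts.
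\begin{enumerate}
\item[(F1)] Let $L\supset F$ be algebraically closed. Two points of $Z(L)$ have the same locus over $F$ if and only if they are conjugate under $\Aut(L/F)$. For any subfield $N\subset L$, the elements fixed by $\Aut(L/N)$ are purely inseparable over $N$.
\item[(F2)] Let $(z_n)$ be independent over $F$, and let $F'\supset F$ be algebraically closed with $\trdeg(F'/F)$ finite. After omitting finitely many terms, the sequence is independent over $F'$ and has the same loci. Indeed, the transcendence degree of $F'(z_0,\dots,z_n)$ over $F(z_0,\dots,z_n)$ is eventually constant.
\item[(F3)] Every subset of $Z(k)$ contains a countable subset with the same Zariski closure. Indeed, in an affine chart, finitely many of its points determine the polynomials of bounded degree which vanish on it.
\end{enumerate}

\subsection{Reminder on weakly subintegral morphisms}

A morphism of varieties is weakly subintegral if it is finite, bijective and residually purely inseparable, that is, if it is a universal homeomorphism. In characteristic zero this means subintegral. It is enough that $\pi:Y\to X$ be finite with $\pi_k$ bijective, since the diagonal of $Y\times_XY$ then contains all closed points.

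Let $Y^\sharp\to Y$ be the seminormalization if $\car(k)=0$ and the perfection otherwise. This is the absolute weak normalization of \cite[App. B]{Ry}. It is functorial, it turns weakly subintegral morphisms into isomorphisms, and $Y^\sharp$ is a filtered limit of varieties weakly subintegral over $Y$. We identify $Y^\sharp(k)$ with $Y(k)$.

\begin{defn}
A map $h:Y(k)\to X(k)$ is \emph{regulous} if its graph is a closed subvariety of $Y\times X$ which is finite over $Y$.
\end{defn}

This can be checked on each irreducible component of $Y$. It holds as soon as the graph is Zariski closed in $Y\times\overline X$, because a proper quasi-finite morphism is finite. The next lemma shows that, for functions in characteristic zero, we recover the regulous functions of \cite{Be,BFMQ}.

\begin{lem}\label{lem-reg}
A map $h:Y(k)\to X(k)$ is regulous if and only if it is induced by a $k$-morphism $Y^\sharp\to X^\sharp$. A bijection $h$ is biregulous if and only if $h$ and $h^{-1}$ are regulous. For a morphism $\pi:Y\to X$, the map $\pi_k$ is biregulous if and only if $\pi$ is weakly subintegral.
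\end{lem}

\begin{proof}
If $h$ is regulous with graph $\Gamma$, it is induced by $Y^\sharp\simeq\Gamma^\sharp\to X^\sharp$. Conversely, a morphism $Y^\sharp\to X$ factors through a variety $Z$ weakly subintegral over $Y$, and the image of $Z$ in $Y\times X$ is closed and finite over $Y$. The second assertion follows, because a morphism $Y^\sharp\to X^\sharp$ is determined by its effect on closed points. For the third, if $\pi_k$ is bijective then the graph of $\pi_k^{-1}$ is closed and isomorphic to $Y$ over $X$.
\end{proof}

\subsection{Strong topologies}

Field topologies are assumed to be Hausdorff and not discrete. Such a topology induces a Hausdorff topology on each $X(k)$, finer than the Zariski topology. Morphisms are continuous, and the construction is compatible with products and immersions.

\begin{defn}
A field topology on $k$ is \emph{strong} if, for every $d\geq1$ and every neighborhood $U$ of $0$, there is a neighborhood $V$ of $0$ such that all roots of $z^d+a_1z^{d-1}+\dots+a_d$ lie in $U$ whenever $a_1,\dots,a_d\in V$.
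\end{defn}

\begin{ex}
Let $|\cdot|$ be a non-trivial absolute value, or the $R$-valued modulus on $k=R[\sqrt{-1}]$. If $|a_i|\leq(\varepsilon/2)^i$ for all $i$, a root $z$ with $|z|\geq\varepsilon$ would give $1\leq\sum_{i=1}^d|a_i||z|^{-i}<1$. Hence these topologies are strong. A similar estimate applies to non-trivial valuations of any rank.
\end{ex}

For the rest of this section we fix a strong topology.

\begin{lem}\label{lem-finite}
Let $\rho:Z\to Y$ be finite, and suppose that $\rho_k^{-1}(y)=\{z\}$. Then every neighborhood of $z$ contains the preimage of a neighborhood of $y$. In particular, regulous maps are continuous.
\end{lem}

\begin{proof}
We may take $Y$ and $Z$ affine. A function $u\in k[Z]$ vanishing at $z$ lies in the radical of $\m_yk[Z]$. By \cite[Lem. 5.14]{AM} it satisfies an equation $u^d+a_1u^{d-1}+\dots+a_d=0$ with $a_i\in\m_y$. Hence $u(z')$ tends to $0$ when $\rho(z')$ tends to $y$. Apply this to coordinates on $Z$ centered at $z$.
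\end{proof}

\begin{lem}\label{lem-dense}
The closure of a constructible subset of $X(k)$ is equal to its Zariski closure.
\end{lem}

\begin{proof}
It suffices to show that a Zariski dense open subset $U\subset X$ is dense. Let $x\in X(k)\setminus U(k)$, and choose an irreducible curve through $x$ which meets $U$. Let $\nu:C_0\to X$ be its normalization, $c\in\nu^{-1}(x)$, and $C$ the smooth completion of $C_0$. By Riemann--Roch there is a finite surjective morphism $C\to\PP^1$ whose fiber over $0$ is $\{c\}$. Neighborhoods of $0$ in $k$ are infinite, so by Lemma \ref{lem-finite} neighborhoods of $c$ are infinite. They therefore meet the cofinite set $\nu^{-1}(U)$.
\end{proof}

\subsection{Maps with constructible graph}

\begin{prop}\label{prop-constr}
Let $h:Y(k)\to X(k)$ be continuous. If the restriction of $h$ to some Zariski dense open subset $U$ has a constructible graph, then $h$ is regulous.
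\end{prop}

\begin{proof}
The graph of $h$ is closed in $Y(k)\times\overline X(k)$, since $\overline X(k)$ is Hausdorff. As $U(k)$ is dense by Lemma \ref{lem-dense}, this graph is the closure of the graph of $h_{|U(k)}$. By the same lemma it is Zariski closed in $Y\times\overline X$.
\end{proof}

\begin{cor}\label{cor-mor}
A morphism $\pi:Y\to X$ is weakly subintegral if and only if $\pi_k$ is a homeomorphism.
\end{cor}

\begin{proof}
Either condition makes $\pi_k$ bijective. By Lemma \ref{lem-finite} and Proposition \ref{prop-constr}, its inverse is continuous if and only if it is regulous. We conclude by Lemma \ref{lem-reg}.
\end{proof}

\begin{ex}
Corollary \ref{cor-mor} fails for general field topologies. Let $\partial$ be a derivation of $\CC$ with $\partial t=1$ for some $t$, and give $\CC$ the field topology induced by $z\mapsto(z,\partial z)\in\CC^2$. Let $z_n=t-a_n$, where $a_n\in\QQ[\sqrt{-1}]$ tends to $t$ in the Euclidean sense. Then $z_n^2$ and $z_n^3$ tend to $0$ while $z_n$ does not. So the normalization of the cusp is not a homeomorphism.
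\end{ex}

\section{Strong topologies versus the Zariski topology}\label{sect-all}

In this section we construct enough strong topologies to detect Zariski closures, and we deduce Theorem \ref{thmA}.

\subsection{Construction of strong topologies}

The inductive construction of neighborhoods below goes back to Kiltinen \cite{Ki} and Podewski \cite{Po}, and we use specialization in the way of Johnson \cite{J}. Countability serves there to handle finitely many scalars at each step. Here we handle infinitely many, but only finitely many up to automorphisms of $k$.

\begin{thm}\label{thm-closure}
Let $Z$ be a variety, $A\subset Z(k)$, and $z\in Z(k)$ a point of the Zariski closure of $A$. There is a strong topology for which $z$ is the limit of a sequence of points of $A$.
\end{thm}

\begin{proof}
It suffices to treat the case $z\notin A$, which shows in particular that strong topologies exist. We may take $Z=\Af^m$ and $z=0$. Shrinking $A$ and using (F3), we may assume that $A$ is countable and that its Zariski closure $V$ is irreducible and contains $0$.

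Let $F$ be a countable subfield with $A\subset F^m$, and let $T$ be a transcendence basis of $k$ over $F$. Enumerate the non-zero polynomials of $F[S,S_1,S_2,\dots]$ as $Q_0,Q_1,\dots$. For $T'\subset T$, let $B_n(T')$ be the set of roots of the polynomials in $S$ obtained from $Q_0,\dots,Q_n$ by replacing the other variables which occur with distinct elements of $T'$. This set is finite if $T'$ is finite, and $k$ is the increasing union of the $B_n(T)$.

Let $L\supset k$ be algebraically closed, and let $E\subset L$ contain $0$. We define $\Phi_n(E,T')\supset E$ as the set consisting of:
\begin{itemize}
\item the elements $x-y$, $xy$ and $bx$, for $x,y\in E$ and $b\in B_n(T')$;
\item the elements $x/(1+x)$, for $x\in E\setminus\{-1\}$;
\item the roots of the monic polynomials of degree at most $n$ whose other coefficients are in $E$.
\end{itemize}
Note that $\Phi_n(\{0\},T')=\{0\}$. Given a sequence $\ba=(a_0,\dots,a_{N-1})$ in $L^m$, put $U_n(\ba,T')=\{0\}$ for $n\geq N$, and
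$$U_n(\ba,T')=\Phi_n\big(U_{n+1}(\ba,T'),T'\big)\cup\{\text{coordinates of }a_n\}\qquad(n<N).$$
These sets decrease with $n$, and they grow when $\ba$ is extended or $T'$ is enlarged. We call $\ba$ \emph{good} if its terms are in $A$ and $-1\notin U_0(\ba,T)$. The empty sequence is good. We claim that every good sequence $\ba$, of length $N$, extends to a good sequence $(\ba,a)$.

An element of $U_0((\ba,a),T)$ is produced by a number of operations bounded in terms of $N$. It therefore lies in $U_0((\ba,a),T')$ for some $T'$ with at most $r$ elements, where $r$ depends only on $N$. Fix $T_0\subset T$ of cardinality $\min(r,|T|)$. A permutation of $T$ sending $T'$ into $T_0$ extends to an $F$-automorphism of $k$, which fixes $-1$ and the points of $A$. So it is enough to find $a\in A$ such that
\begin{equation}\label{eq-good}
-1\notin U_0((\ba,a),T_0).
\end{equation}
The sets $B_n(T_0)$ being finite, \eqref{eq-good} is a first-order condition on $a$ with parameters in $k$. By quantifier elimination it defines a constructible set, the same one over every algebraically closed extension of $k$. Since $A$ is Zariski dense in $V$, it is enough to check \eqref{eq-good} at the generic point $\xi\in V(L)$, where $L$ is an algebraic closure of $k(V)$.

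Evaluation at $0$ extends from $k[V]$ to a place $L\to k\cup\{\infty\}$. We check by descending induction that this place maps $U_n((\ba,\xi),T_0)$ into $U_n(\ba,T_0)$. For $n=N$, this holds because $\xi$ is sent to $0$. For the inductive step, the place respects differences, products and multiplication by elements of $k$. It respects $x\mapsto x/(1+x)$ because $-1\notin U_{n+1}(\ba,T_0)$. It sends a root of a monic polynomial with finite coefficients to a root of the reduced polynomial. The case $n=0$ gives \eqref{eq-good} for $\xi$, and the claim follows.

We obtain an infinite sequence $(a_n)$ whose initial segments are good. Let $U_n$ be the union of the sets $U_n(\ba,T)$ over these segments. Then $-1\notin U_0$ and $\Phi_n(U_{n+1},T)\subset U_n$. These inclusions make $(U_n)$ a basis of neighborhoods of $0$ for a ring topology with continuous inversion, which satisfies the condition on roots. The intersection of the $U_n$ is a proper ideal, so the topology is Hausdorff. Finally $a_n\neq0$ and $a_n\to0$, so it is not discrete.
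\end{proof}

\subsection{Maps continuous for all strong topologies}

\begin{thm}\label{thm-subset}
Let $E\subset Y(k)$ be any subset, $h:E\to X(k)$ any map, and $\Gamma\subset Y\times X$ the Zariski closure of its graph. The following are equivalent:
\begin{enumerate}
\item $h$ is continuous for every strong topology.
\item $\Gamma$ is finite over a Zariski open neighborhood of $E$, and has exactly one point over each point of $E$.
\end{enumerate}
For $E=Y(k)$, they mean that $h$ is regulous.
\end{thm}

\begin{proof}
Lemma \ref{lem-finite} shows that (2) implies (1). Assume (1), and let $\overline\Gamma$ be the closure of $\Gamma$ in $Y\times\overline X$. Let $(y,x)\in\overline\Gamma$ with $y\in E$. By Theorem \ref{thm-closure}, it is a limit of points $(y_n,h(y_n))$ for some strong topology, and so $x=h(y)$. As $\overline\Gamma\to Y$ is proper, the image of $\overline\Gamma\setminus\Gamma$ and the set of points with a fiber of positive dimension are Zariski closed. Both miss $E$. Over the complement of their union, $\Gamma$ is proper and quasi-finite.
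\end{proof}

When $k$ is the algebraic closure of an arbitrary field $K$, the theorem applies with $E=Y(K)$, and describes the maps $Y(K)\to X(K)$ which are continuous for all strong topologies.

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem \ref{thm-subset}, applied to $h$ and $h^{-1}$, gives the equivalence of (i) and (iii). They imply (ii) because strong topologies exist. Proposition \ref{prop-constr} shows that (ii) implies (iii). The last assertion is Corollary \ref{cor-mor}.
\end{proof}

\section{$R$-topologies and absolute values}\label{sect-R}

In this section we prove Theorem \ref{thmB}. To treat both choices of $\mathcal T$ together, we call a topology on $k$ \emph{special} if it is defined by a non-trivial valuation with values in $\QQ$ and, when $\car(k)=0$, is also an $R$-topology. We refer to \cite{EP} for the basic facts on valuations.

\subsection{Infinite transcendence degree}

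The following lemma lets us specialize infinitely many independent points at once.

\begin{lem}\label{lem-val}
Let $Z$ be a variety defined over an algebraically closed subfield $F$. Let $(p_n)_{n\geq1}$ be a sequence in $Z(k)$, independent over $F$, with loci $\Gamma_n$ of positive dimension, and let $q_n\in\Gamma_n(F)$. There is a valuation $v$ of $k$, trivial on $F$ and defining a special topology, such that
$$v(u(p_n))\geq n$$
for every $n$ and every function $u$ defined over $F$, regular near $q_n$ and vanishing at $q_n$.
\end{lem}

\begin{proof}
Evaluation at $p_n$ identifies the coordinate ring over $F$ of an affine neighborhood of $q_n$ in $\Gamma_n$ with a subring $A_n\subset F(p_n)$. Let $\q_n\subset A_n$ be the ideal of $q_n$. By Noether normalization, $A_n$ is finite over $F[s_n]$ for some tuple $s_n$ of algebraically independent elements of $\q_n$. Choose $N_n\geq1$ such that $\q_n^{N_n}\subset(s_n)$ in the local ring $(A_n)_{\q_n}$.

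Complete the union of the $s_n$ to a transcendence basis $T$ of $k$ over $F$. Let $w$ be the monomial valuation of $F(T)$, trivial on $F$, which gives weight $nN_n$ to the elements of $s_n$ and weight $0$ to the rest of $T$. Let $v'$ be an extension of $w$ to $k$. Its values are rational.

Let $L_n$ be the algebraic closure of $F(s_n)$ in $k$, and $C_n\supset A_n$ the integral closure of $F[s_n]$ in $L_n$. The center of $v'$ on $C_n$ is a prime ideal over $(s_n)$. These primes are conjugate under $\Aut(L_n/F(s_n))$ by \cite[Thm. 9.3]{Ma}, and one of them lies over $\q_n$. So $v'\circ\gamma_n$ has center $\q_n$ on $A_n$ for some $\gamma_n$ in this group. The fields $L_n$, together with the field generated over $F$ by the rest of $T$, are algebraically independent over the algebraically closed field $F$, hence linearly disjoint. Thus some $\gamma\in\Aut(k/F(T))$ extends all the $\gamma_n$. The valuation $v=v'\circ\gamma$ extends $w$ and dominates each $(A_n)_{\q_n}$. On the maximal ideal of this ring we have $N_nv\geq nN_n$, as required.

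Assume now that $\car(k)=0$, and write $F=R_0[\sqrt{-1}]$ with $R_0$ real closed. Choose a total ordering of the group of monomials in $T$ which refines the comparison of weights. Order $R_0(T)$ by giving a polynomial the sign of the coefficient of its lowest monomial. The valuation ring $W$ of $w$ in $R_0(T)$ is convex for this ordering. Let $R\subset k$ be a real closure of $R_0(T)$, so that $k=R[\sqrt{-1}]$. The elements of $k$ whose modulus is bounded by an element of $W$ form a valuation ring extending $W$. This ring is a bounded neighborhood of $0$ for the $R$-topology, so it defines that topology. All extensions of $W$ to $k$ are conjugate. Hence $v$ defines the $R'$-topology for a conjugate $R'$ of $R$.
\end{proof}

\begin{thm}\label{thm-inf}
Assume that $k$ has infinite transcendence degree over its prime field. A map $h:Y(k)\to X(k)$ which is continuous for every special topology is regulous.
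\end{thm}

\begin{proof}
We may take $Y$ irreducible of positive dimension. Put $Z=Y\times\overline X$. Call a subfield of $k$ \emph{small} if it is algebraically closed, has finite transcendence degree, and is a field of definition of $Y$ and $\overline X$. Fix a small field $F_0$ and an independent sequence $(y_n)$ of generic points of $Y$ over $F_0$. Let $p_n=(y_n,h(y_n))\in Z(k)$.

We first make the $p_n$ independent. Let $d$ be the least integer for which there is a small $F\supset F_0$ with $\trdeg(F(p_n)/F)\leq d$ for infinitely many $n$. Fix such an $F$ and keep only these indices. By minimality, for every small $F'\supset F$ we have $\trdeg(F'(p_n)/F')=d$ for almost all $n$. We can therefore extract, term by term, a subsequence which is independent over $F$. By (F2) we may also assume that each $y_n$ is generic in $Y$ over $F$. The locus $\Gamma_n$ of $p_n$ over $F$ is then proper and dominant over $Y$, so it maps onto $Y$.

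We claim that for each $a\in Y(k)$, and for almost all $n$, the fiber of $\Gamma_n$ over $a$ is the single point $q=(a,h(a))$. Suppose not, and let $F'$ be the algebraic closure of $F(q)$. The fibers are non-empty and defined over $F'$. So, along a subsequence, they contain points $q_n\neq q$ rational over $F'$. By (F2) we may assume that this subsequence is independent over $F'$, with the same loci. Let $v$ be the valuation given by Lemma \ref{lem-val} over $F'$. Its restriction to the function field $F'(p_n)$ of $\Gamma_n$ has center $q_n$.

Applying the inequality of the lemma to affine coordinates on $Y$ centered at $a$, we get $y_n\to a$. By continuity $p_n\to q$. Take an affine neighborhood of $q$ in $Z$ with coordinates centered at $q$, all defined over $F'$. For large $n$, the point $p_n$ lies in it and its coordinates have positive valuation. So the restriction of $v$ to $F'(p_n)$ also has center $q$. Since $Z$ is separated, $q_n=q$. This contradiction proves the claim.

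Take first $a$ generic over $F$, and let $\Gamma$ be the locus of $(a,h(a))$ over $F$. For almost all $n$, the claim gives $\Gamma\subset\Gamma_n$ and $\dim\Gamma_n=\dim Y\leq\dim\Gamma$, so that $\Gamma_n=\Gamma$. For arbitrary $a$, the claim now says that the fiber of $\Gamma$ over $a$ is $\{(a,h(a))\}$. Thus the graph of $h$ is the closed subvariety $\Gamma$ of $Y\times\overline X$.
\end{proof}

\subsection{Finite transcendence degree}

The counterexample is modelled on St\"ackel's entire functions with algebraic values at algebraic points \cite{St}. We need coefficients which are small for all absolute values simultaneously, although there may be uncountably many of these.

\begin{lem}\label{lem-small}
Let $K$ be a purely transcendental extension of $\QQ$ or of $\FF_p(t_0)$, of finite transcendence degree, and let $(E_n)$ be a sequence of non-empty finite subsets of $K$. There are $\varepsilon_n\in K^*$ such that
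$$\max_{c\in E_n}|\varepsilon_nc|\longrightarrow0$$
for every non-trivial absolute value of $K$.
\end{lem}

\begin{proof}
The fields $\QQ$ and $\FF_p(t_0)$ have countably many places. By weak approximation, we can make the maximum less than $1/n$ at the first $n$ of them.

Assume the result for $K$, and let $E_n\subset K(t)$. Applying it to the sets $\{1\}$ and taking inverses, we find $b_n\in K$ with $|b_n|\to\infty$ for every non-trivial absolute value of $K$. In particular, $(b_n)$ takes each value finitely often. Let $P_1,P_2,\dots$ be the monic irreducible polynomials of $K[t]$. Choose a non-zero $D_n\in K[t]$ and an integer $M_n$ such that, for all $c\in E_n$,
$$D_nc\in(P_1\cdots P_n)^nK[t]\qquad\text{and}\qquad M_n\geq n+\deg(D_nc).$$
Let $\delta_n\in K^*$ be given by the result for $K$ and the sets $E'_n$ of coefficients of these polynomials $D_nc$. We put
$$\varepsilon_n=\delta_nD_n\,(t-b_n)^{-M_n}.$$

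A non-trivial absolute value of $K(t)$ which is trivial on $K$ corresponds to some $P_j$ or to the point at infinity. For large $n$, every $\varepsilon_nc$ with $c\in E_n$ vanishes there to order at least $n$. For any other non-trivial absolute value, let $r=\max(1,|t|)$. For large $n$ we have $|t-b_n|\geq2r$, and so
$$|\varepsilon_nc|\leq(M_n+1)\,r^{M_n}(2r)^{-M_n}\max_{e\in E'_n}|\delta_ne|\leq\max_{e\in E'_n}|\delta_ne|.$$
The right-hand side tends to $0$.
\end{proof}

\begin{prop}\label{prop-series}
Assume that $k$ has finite transcendence degree over its prime field. There is a function $f:k\to k^*$ with $f(0)=1\neq f(1)$ which is continuous for every non-trivial absolute value and for every $R$-topology.
\end{prop}

\begin{proof}
Here every $R$-topology comes from an absolute value. This is clear if $R$ is Archimedean. Otherwise the elements whose modulus is bounded by an integer form a valuation ring which defines the topology. It has finite rank, and its coarsening of rank one defines the same topology.

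The field $\overline{\FF}_p$ has no non-trivial absolute value. So we may assume that $k$ is the algebraic closure of a field $K$ as in Lemma \ref{lem-small}. Let $P_1=x$, $P_2=x-1$, $P_3,\dots$ be the monic irreducible polynomials of $K[x]$, and let $Q_n=P_1\cdots P_n$, of degree $d_n\geq n$. Apply the lemma to the sets of coefficients of the $Q_n$. These sets contain $1$, so $\varepsilon_n\to0$, and after changing finitely many terms we have $\varepsilon_n\neq1$ for all $n$. Choose $\mu\in K\setminus\{0,1\}$ and put
$$f(x)=1+(\mu-1)x+\sum_{n\geq2}\varepsilon_n^{e_n}Q_n(x),\qquad e_n\in\{d_n+1,d_n+2\}.$$
The sum is finite at each point of $k$, and $f(0)=1$, $f(1)=\mu$. At the roots of $P_{n+1}$, for $n\geq2$, the function $f$ agrees with the partial sum up to index $n$. Since $P_{n+1}$ does not divide $Q_n$, it divides this partial sum for at most one of the two values of $e_n$. We can thus choose the $e_n$ successively so that $f$ has no zero.

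Fix a non-trivial absolute value of $k$, which is non-trivial on $K$, and let $r\geq1$. For large $n$ we have $|\varepsilon_n|\leq1/(4r)$, and
$$|\varepsilon_nQ_n(x)|\leq(d_n+1)r^{d_n}\leq(2r)^{d_n}\qquad\text{for }|x|\leq r.$$
The $n$-th term is then at most $2^{-d_n}$ on this disc. So $f$ is a uniform limit of polynomials on every disc, and it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (i) follows from Theorem \ref{thm-inf} and Lemma \ref{lem-finite}. For (ii), let $f$ be as in Proposition \ref{prop-series}, and put $S=\Af^1\times(\Af^1\setminus\{0\})$,
$$Y=S\setminus\{(0,1),(1,1)\},\qquad X=S\setminus\{(0,1),(1,f(1))\}.$$
The map $(x,y)\mapsto(x,f(x)y)$ is a homeomorphism $Y(k)\to X(k)$ for every topology in $\mathcal T$.

The algebras of global functions on $Y^\sharp$ and $X^\sharp$ are both equal to $k[x,y^{\pm1}]$, or to its perfection. Their maximal ideals are the points of $S(k)$, and their units are the monomials $cy^e$. An isomorphism $Y^\sharp\simeq X^\sharp$ would induce a $k$-automorphism of this algebra which matches the two pairs of removed points. But the unit $y$ separates the points removed to form $X$, while no unit separates those removed to form $Y$.
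\end{proof}

\begin{rem}
If $k$ is countable, of any transcendence degree, no countable family of absolute values can replace $\mathcal T$ in Theorem \ref{thmB}~(i). Indeed, the construction above applies with $K=k$, weak approximation taking the place of Lemma \ref{lem-small}.
\end{rem}

\section{Homeomorphisms for two topologies}\label{sect-two}

In this section $k$ is complete for a non-trivial absolute value, with closed unit disc $\DD$. We make the following hypothesis.
\begin{enumerate}
\item[(H)] There is an infinite discrete set $I$ such that $k$ has a dense subset of cardinality at most $|I|$, and such that $\Lambda=I^{\N}$ admits a continuous injection into $\DD$ whose image is algebraically independent over the prime field.
\end{enumerate}
It implies $|k|=|\Lambda|=|k|^{\aleph_0}$. For $h:Y(k)\to X(k)$ and $\sigma\in\Aut(k)$, we write
$$h^\sigma=\sigma\circ h\circ\sigma^{-1}:Y^\sigma(k)\to X^\sigma(k).$$
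This map is continuous if and only if $h$ is continuous for the absolute value $|\sigma(\cdot)|$. The plan is to guess in advance some values of $h$ and $h^\sigma$, and to build $\sigma$ so that it contradicts each guess whenever this is possible. A correct guess cannot be contradicted, and this will force $h$ to be algebraic.

\begin{ex}\label{ex-H}
\begin{enumerate}
\item Hypothesis (H) holds with $I=\N$ when $k$ has a countable dense subset, for instance for $\CC$ and $\CC_p$. Indeed, Mycielski \cite{My} proved that, given countably many nowhere dense relations on a non-empty perfect Polish space, there is a Cantor set in which no tuple of distinct points satisfies any of them. Apply this to $\DD$ and the non-zero polynomials over the prime field, and embed $\N^{\N}$ in the Cantor set.
\item Let $k_0$ be algebraically closed of cardinality $\kappa=\kappa^{\aleph_0}$. The Hahn series field $k=k_0((t^{\QQ}))$ is algebraically closed, complete, and of cardinality $\kappa$. Take $|I|=\kappa$, and choose algebraically independent elements $c_u\in k_0$ indexed by the finite words $u$ in $I$. Then (H) holds for the map
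$$\eta\longmapsto\sum_{n\geq1}c_{\eta|n}\,t^n,$$
where $\eta|n$ is the initial word of length $n$. Indeed, consider a polynomial relation over the prime field between the images of distinct $\eta_1,\dots,\eta_r$, and choose $N\geq1$ with the $\eta_i|N$ distinct. Specializing to $0$ all $c_u$ with $u$ not of length $N$ gives the same relation between the algebraically independent elements $c_{\eta_i|N}t^N$, so it is trivial. If $k_0=R_0[\sqrt{-1}]$ with $R_0$ real closed, the topology of $k$ is the $R$-topology for $R=R_0((t^{\QQ}))$.
\end{enumerate}
\end{ex}

\subsection{Guessing continuous maps}

The next lemma is an elementary instance of the prediction idea behind Shelah's black boxes \cite{Sh}.

\begin{lem}\label{lem-guess}
Let $\Omega=\prod_{n\in\N}Z_n(k)$, where the $Z_n$ are non-empty varieties. There is a map $\Pi:\Lambda\to\Omega$ which agrees at uncountably many points with every continuous map $H:\Lambda\to\Omega$.
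\end{lem}

\begin{proof}
Every open cover of $\Lambda$ is refined by a partition into open sets. So a continuous map $\Lambda\to Z_n(k)$ lifts to the disjoint union of the members of a fixed finite affine cover of $Z_n$, and we may take the $Z_n$ affine. Then $\Omega$ is metrizable and has a dense family $(\omega_i)_{i\in I}$, in which we let every term appear at least twice. Put $\Pi(\eta)=\lim_n\omega_{\eta(n)}$ when this limit exists, and define $\Pi$ arbitrarily elsewhere.

Let $H$ be continuous and fix $o\in I$. Choose $\eta(n)$ recursively so that $\omega_{\eta(n)}$ is at distance less than $2^{-n}$ from
$$H(\eta(0),\dots,\eta(n-1),o,o,\dots).$$
By continuity $\Pi(\eta)=H(\eta)$. There are at least two choices at each step.
\end{proof}

Let $Y$ be irreducible of dimension $d\geq1$. A \emph{polydisc} in $Y$ consists of an affine open subset $U\subset Y$, a morphism $\rho:U\to\Af^d$, and a continuous map $g:\DD^d\to U(k)$, given by power series, such that $\rho_k\circ g$ is the identity. We denote it simply by $g$. By the inverse function theorem, applied to rescaled \'etale coordinates, every neighborhood of a smooth point contains the image of a polydisc.

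A \emph{frame} $\varphi$ consists of irreducible varieties $Y,Y'$ of the same dimension $d\geq1$, non-empty varieties $X,X'$, a sequence $(g_n)$ of polydiscs in $Y$, and a polydisc $g'$ in $Y'$. There are at most $|k|^{\aleph_0}=|\Lambda|$ frames.

Extend the image of the injection in (H) to a transcendence basis $T$ of $k$ over the prime field. For $S\subset T$, let $k_S$ be the algebraic closure in $k$ of the subfield generated by $S$. For each frame $\varphi$ we fix:
\begin{itemize}
\item a countable set $S_\varphi\subset T$ such that the four varieties, and the open sets $U$ and morphisms $\rho$ of the polydiscs, are defined over $k_{S_\varphi}$;
\item a map $\Pi_\varphi:\Lambda\to(X(k)\times X'(k))^{\N}$ as in Lemma \ref{lem-guess};
\item continuous maps $s^\varphi_n:\Lambda\to\DD^d$, for $n\in\N$.
\end{itemize}
Since $\Lambda$ is homeomorphic to $\Lambda\times\Lambda$, we can arrange that the coordinates of all the points $s_n^\varphi(\eta)$, as $\varphi$, $n$ and $\eta$ vary, are pairwise distinct elements of $T$.

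\begin{defn}
A \emph{test} is a pair $\theta=(\varphi,\eta)$, with $\varphi$ a frame and $\eta\in\Lambda$, such that the set $T_\theta$ of coordinates of the points $s_n^\varphi(\eta)$, $n\in\N$, is disjoint from $S_\varphi$. Its points are
$$y_n=g_n(s_n^\varphi(\eta)),\qquad y'_n=g'(s_n^\varphi(\eta)),\qquad(x_n,x'_n)_{n}=\Pi_\varphi(\eta).$$
We fix a countable set $S_\theta\subset T$, containing $S_\varphi\cup T_\theta$, such that all these points are rational over $k_{S_\theta}$.

An automorphism $\sigma$ of a subfield of $k$ containing $k_{S_\theta}$ \emph{refutes} $\theta$ if $Y^\sigma=Y'$ and $X^\sigma=X'$ as presented varieties, and if
$$\sigma(y_n)=y'_m\quad\text{and}\quad\sigma(x_n)\neq x'_m\qquad\text{for some }n,m.$$
\end{defn}

The sets $T_\theta$ are pairwise disjoint. For the same reason, given $\varphi$, the pair $(\varphi,\eta)$ is a test for all but countably many $\eta$. Note also that a refutation is witnessed by the values of $\sigma$ at finitely many elements.

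\subsection{Construction of the automorphism}

Call $S\subset T$ \emph{stable} if it contains $S_\theta$ whenever it meets $T_\theta$. Unions of stable sets are stable. As the $T_\theta$ are disjoint, each element of $T$ lies in a countable stable set. So $T$ is the union of a well-ordered increasing chain of stable sets $T^\alpha$, with $T^0=\emptyset$, with unions at limit ordinals, and with $T^{\alpha+1}\setminus T^\alpha$ countable. Put $K_\alpha=k_{T^\alpha}$. Each test $\theta$ has a \emph{level}, the unique $\alpha$ such that
$$T_\theta\cap T^\alpha=\emptyset\qquad\text{and}\qquad S_\theta\subset T^{\alpha+1}.$$
There are countably many tests of a given level.

\begin{lem}\label{lem-sigma}
There is an automorphism $\sigma$ of $k$, with $\sigma(K_\alpha)=K_\alpha$ for all $\alpha$, having the following property. If $\sigma$ does not refute a test $\theta$ of level $\alpha$, there is an algebraically closed field $M$ with $K_\alpha\subset M\subset K_{\alpha+1}$ and $\trdeg(M/K_\alpha)$ finite, such that no automorphism of $K_{\alpha+1}$ which agrees with $\sigma$ on $M$ refutes $\theta$.
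\end{lem}

\begin{proof}
We start from the identity of $K_0$ and take unions at limit ordinals. Suppose that $\sigma$ is defined on $K_\alpha$, and put $L=K_{\alpha+1}$. List the elements of $T^{\alpha+1}\setminus T^\alpha$ as $t_0,t_1,\dots$ and the tests of level $\alpha$ as $\theta_0,\theta_1,\dots$. If a list is finite, the instructions about its missing terms are skipped.

Let $\sigma_0\in\Aut(L)$ extend $\sigma$, and let $M_0=K_\alpha$. Suppose that $\sigma_j$ and $M_j$ are defined. If some automorphism of $L$ agrees with $\sigma_j$ on $M_j$ and refutes $\theta_j$, take it as $\sigma_{j+1}$. Otherwise put $\sigma_{j+1}=\sigma_j$. Let $M_{j+1}\subset L$ be the algebraic closure of the field generated over $M_j$ by $t_j$, by $\sigma_{j+1}^{-1}(t_j)$ and, in the first case, by finitely many elements witnessing the refutation.

The union of the $M_j$ is $L$, and the restrictions of the $\sigma_j$ to the $M_j$ define an embedding $\sigma:L\to L$. Its image is algebraically closed and contains $K_\alpha$ and all the $t_j$, so it is $L$. Either $\sigma$ refutes $\theta_j$, or $M=M_j$ has the required property.
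\end{proof}

\subsection{Main result}

\begin{thm}\label{thm-two}
Assume (H), and let $\sigma$ be as in Lemma \ref{lem-sigma}. For all varieties $X$ and $Y$ over $k$, a map $h:Y(k)\to X(k)$ is regulous if and only if $h$ and $h^\sigma$ are continuous.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem-finite}. Assume that $h$ and $h^\sigma$ are continuous. We may take $Y$ irreducible of dimension $d\geq1$. Let $\Reg(Y)$ be its smooth locus. By (F3), there is a countable set $A\subset\Reg(Y)$ such that the graph of $h_{|A}$ is Zariski dense in the graph of $h_{|\Reg(Y)}$. Choose polydiscs $g_n$ in $Y$ such that every neighborhood of every point of $A$ contains the image of $g_n$ for infinitely many $n$. Together with $Y'=Y^\sigma$, $X'=X^\sigma$ and any polydisc $g'$ in $Y'$, they form a frame $\varphi$.

The map
$$\eta\longmapsto\big(h(g_n(s^\varphi_n(\eta))),\,h^\sigma(g'(s^\varphi_n(\eta)))\big)_{n\in\N}$$
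is continuous, so it agrees with $\Pi_\varphi$ at uncountably many points. Hence there is a test $\theta=(\varphi,\eta)$ whose points satisfy
$$x_n=h(y_n)\qquad\text{and}\qquad x'_n=h^\sigma(y'_n)\qquad\text{for all }n.$$
If $\sigma(y_n)=y'_m$, then $\sigma(x_n)=h^\sigma(y'_m)=x'_m$. So $\sigma$ does not refute $\theta$. Let $\alpha$ be the level of $\theta$, let $L=K_{\alpha+1}$, and let $M\subset L$ be given by Lemma \ref{lem-sigma}. Enlarging $M$, we may assume that $X$ and $Y$ are defined over $M$.

The set $T_\theta$ is algebraically independent over $F=k_{T^\alpha\cup S_\varphi}$. Since $\sigma(K_\alpha)=K_\alpha$, the algebraic closure $F'$ of the compositum of $F$, $M$ and $\sigma(M)$ has finite transcendence degree over $F$. By (F2), there is an $m$ such that $s_n^\varphi(\eta)$ is generic in $\Af^d$ over $F'$ for all $n\geq m$. This point is the image of $y_n$, and of $y'_n$, under morphisms defined over $F$. Hence, for $n\geq m$, the point $y_n$ is generic in $Y$ over $M$, and $y'_n$ is generic in $Y'$ over $\sigma(M)$.

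Put $y=\sigma^{-1}(y'_m)\in Y(L)$. This point is generic over $M$, and $h(y)=\sigma^{-1}(x'_m)\in X(L)$. Let $n\geq m$. By (F1) there is a $\gamma\in\Aut(L/M)$ with $\gamma(y_n)=y$. For any such $\gamma$, the automorphism $\sigma\gamma$ of $L$ agrees with $\sigma$ on $M$. So it transforms $Y$ and $X$ into $Y'$ and $X'$, and it does not refute $\theta$. As it sends $y_n$ to $y'_m$, it sends $x_n$ to $x'_m$. In other words,
\begin{equation}\label{eq-gamma}
\gamma(h(y_n))=h(y).
\end{equation}

Let $\Gamma\subset Y\times X$ be the locus of $(y,h(y))$ over $M$. By \eqref{eq-gamma}, it contains $(y_n,h(y_n))$ for all $n\geq m$. Each point of $A$ is the limit of a subsequence of $(y_n)$. By continuity, $\Gamma$ contains the graph of $h_{|A}$, and therefore the graph of $h_{|\Reg(Y)}$.

We may also replace $\gamma$ in \eqref{eq-gamma} by $\delta\gamma$, for any $\delta\in\Aut(L/M(y))$. This gives $\delta(h(y))=h(y)$. By (F1), the field $M(y,h(y))$ is purely inseparable over $M(y)$. So $\Gamma\to Y$ is bijective over a dense open subset $U\subset\Reg(Y)$. The graph of $h_{|U(k)}$ is then $\Gamma\cap(U\times X)$, and Proposition \ref{prop-constr} shows that $h$ is regulous.
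\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
An uncountable algebraically closed field is determined by its characteristic and its cardinality. So a field with $|k|^{\aleph_0}=|k|$ is isomorphic to one of the Hahn fields of Example \ref{ex-H}~(2). For the assertion about $\CC$ we use Example \ref{ex-H}~(1) instead. Take the topologies of $|\cdot|$ and $|\sigma(\cdot)|$, and apply Theorem \ref{thm-two} to the bijection and to its inverse. In characteristic zero, the first topology is an $R$-topology and the second is the $\sigma^{-1}(R)$-topology.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For a single $R$-topology, conjugation is a homeomorphism of $\Af^1(k)$. For a single non-Archimedean absolute value, so is the map equal to $x+1$ on the valuation ring and to $x$ elsewhere. Neither is regulous, since their sets of fixed points are infinite proper subsets of $k$.
\item Two distinct topologies chosen arbitrarily need not suffice. Let $k$ be the algebraic closure of $\CC(t)$, and extend a non-zero derivation $\partial$ of $\CC$ to $k$ by $\partial t=0$. Embed $k$ in the Puiseux series in $t$, and in those in $1/t$. On both, $\partial$ acts on the coefficients, so it is continuous for the two resulting topologies. These are $R$-topologies, by the last paragraph of the proof of Lemma \ref{lem-val}. The map $(x,y)\mapsto(x,y+\partial x)$ is a homeomorphism of $\Af^2(k)$ for both. It is not biregulous, because $\partial$ vanishes on $\QQ$ and so is not a polynomial.
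\end{enumerate}
\end{rem}

\end{document}
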